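\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem*{thm*}{Theorem}
  \newtheorem{lem}[thm]{Lemma}
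\theoremstyle{definition}
  \newtheorem{rem}[thm]{Remark}

\title{A short computation of Lannes's $T$-functor\\ on equivariant Chow rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hemminger computed Lannes's $T$-functor on the mod $p$ equivariant Chow ring of a smooth scheme, and deduced a formula for the localization of that ring away from $n$-nilpotent modules. We give a simpler proof of both results. A flat base change reduces the computation to a torus, where it follows from restriction to the fixed locus and Nakayama's lemma. Phrased in terms of an inertia stack, the results also cover groups whose elementary abelian subgroups are not defined over the ground field.
\end{abstract}

The mod $p$ cohomology of the classifying space of a compact Lie group is governed by the elementary abelian $p$-subgroups. Quillen showed that they determine it up to F-isomorphism \cite{Quillen71}. Lannes found an exact statement behind this approximation: for an elementary abelian $p$-group $V$, his functor $T_V$ carries $H^*BG$ to the product of the rings $H^*BC_G(\rho)$, one for each conjugacy class of homomorphisms $\rho \colon V \to G$ (see \cite{Lannes92}, \cite{Henn01}). Henn, Lannes, and Schwartz used this to describe the localization of $H^*BG$ away from the category $\Nil_n$ of $n$-nilpotent modules over the Steenrod algebra \cite{HLS95}.

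For Chow rings, Quillen's theorem was established for finite groups by Yagita \cite{Yagita02} and Totaro \cite{Totaro14}. Hemminger then obtained analogs of the other two theorems for the mod $p$ equivariant Chow ring $CH^*_GX$, where $G$ is a linear algebraic group acting on a smooth scheme $X$ over a field $k$ \cite[Theorems 4.1 and 5.6]{Hemminger21}. We reprove these results under his standing assumptions, which are recalled in Section \ref{sec:notation}. Write $I_V[X/G]$ for the stack of points of $[X/G]$ equipped with a homomorphism from $V$ to their automorphism group.

\begin{thm*}[see Theorem \ref{thm:main}]
The natural map $T_V(CH^*_GX) \to CH^*(I_V[X/G])$ is an isomorphism. When the conjugacy classes involved have representatives over $k$, this reads
$$T_V(CH^*_GX) \cong \prod_{[\rho] \in \Rep(V,G)} CH^*_{C_G(\rho)}X^\rho.$$
\end{thm*}

The proviso on representatives, called (R) below, is automatic if $k$ is algebraically closed or $G$ is a finite constant group. It is not stated in \cite{Hemminger21}, but the product formula fails without it (Remark \ref{rem:rationality}). The next theorem likewise has a form valid for all $G$ and $k$; here we give the form it takes under (R).

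\begin{thm*}[see Theorem \ref{thm:localization}]
The localization of $CH^*_GX$ away from $\Nil_n$ is the equalizer of two maps
$$\prod_{E}CH^*_E \otimes CH^{<n}_{C_G(E)}X^E \rightrightarrows \prod_{E_1 \to E_2} CH^*_{E_1} \otimes \bigl(CH^*_{E_1} \otimes CH^*_{C_G(E_2)}X^{E_2}\bigr)^{<n},$$
indexed by the elementary abelian subgroups of $G$ and the conjugation maps between them.
\end{thm*}

Hemminger's computation of $T_V$ begins with actions of an elementary abelian group $S$. He stratifies $X$ by isotropy, invokes Totaro's algebraic version of Duflot's exact sequences \cite[Theorem 6.7]{Totaro14}, follows ideals of Euler classes through two diagrams of exact sequences, and inducts on the rank of the isotropy groups. He passes to general $G$ by comparing double quotients of $X \times GL(m)$ and proving a descent statement on each side of the isomorphism.

None of those steps is needed here. We fix one homomorphism $\rho$ and study the corresponding summand of $T_V$. After replacing $G$ by $GL(m)$, a base change along a free ring extension replaces $GL(m)$ by its diagonal torus. The summand cannot distinguish $X$ from $X^\rho$, because the kernel and cokernel of restriction are killed by classes that are nonzero on $V$. Finally, for $X^\rho$ the comparison map has an evident section, which is onto by Nakayama's lemma. The inputs are Lannes's general theorems on $T_V$, which \cite{Hemminger21} also uses, and the first properties of equivariant Chow rings.

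The idea that a summand of $T_V$ sees only a localization, and hence only fixed points, is due to Dwyer and Wilkerson \cite{DW91}. They computed these summands for finitely generated modules over the cohomology of an elementary abelian group. Chow rings need not be finitely generated, and we use only an easy vanishing statement from that circle of ideas, Lemma \ref{lem:summands}(b). Our Nakayama argument is in the spirit of their work on central summands (\cite{DW90}, \cite{DW92}), and the treatment of rings of invariants in Lemma \ref{lem:point} is standard; compare \cite{DW98}. Lemma \ref{lem:concentration} is a version of the localization theorem for torus actions (\cite{EG98b}, \cite{Brion98}), for which we include a proof. Haution has proved a far more general version and derived from it a motivic Smith theory following Dwyer and Wilkerson \cite{Haution23}. Reduction to a torus through $GL(m)$ goes back to Quillen, and stacks were used in the \'etale version of his theory by Illusie and Zheng \cite{IZ16}.

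Sections \ref{sec:unstable} and \ref{sec:chow} collect background on $T_V$ and on Chow rings. Section \ref{sec:computation} contains the proof of the first theorem, and Section \ref{sec:localization} deduces the second. We do not revisit the numerical bounds of \cite[Section 6]{Hemminger21}.

\section{Notation}\label{sec:notation}

Throughout, $p$ is a prime and $k$ is a field containing a primitive $p$th root of unity, with algebraic closure $\bar k$. Chow rings have coefficients in $\F_p$, and unadorned tensor products are over $\F_p$. We write $CH^*_G$ for $CH^*_G(\Spec k)$. The letters $V$, $W$, and $E$ stand for elementary abelian $p$-groups, and $G$ for a linear algebraic group, that is, a smooth affine group over $k$.

As in \cite{Hemminger21}, a $G$-scheme is assumed to be quasi-projective with an equivariant ample line bundle. Equivalently, it is an invariant locally closed subscheme of the projective space of a representation. This property passes to anything equivariantly affine over a $G$-scheme $X$. For $G \subseteq GL(m)$ it also passes to $GL(m) \times_G X$, which lies in the projectivization of an equivariant vector bundle over $GL(m)/G$.

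From now on $X$ is a smooth $G$-scheme. For $\rho \colon V \to G(k)$, we denote by $C_G(\rho)$ the centralizer of $\rho(V)$ and by $X^\rho$ its fixed scheme. Since $p$ is invertible in $k$, the scheme $X^\rho$ is smooth, with tangent spaces $(T_xX)^V$ \cite[Proposition A.8.10]{CGP15}.

Conjugation always means conjugation by $G(\bar k)$, and $\Rep(V,G)$ is the set of homomorphisms $V \to G(k)$ up to conjugation. The rationality condition on $(G,X)$ mentioned above is the following.
\begin{enumerate}
\item[(R)] For all $V$, every homomorphism $V \to G(\bar k)$ fixing a point of $X(\bar k)$ is conjugate to one with values in $G(k)$.
\end{enumerate}
We assume (R) only where we say so.

\section{Unstable modules and the functor \texorpdfstring{$T_V$}{TV}}\label{sec:unstable}

Let $\U$ and $\K$ be the categories of unstable modules and unstable algebras over the mod $p$ Steenrod algebra that are concentrated in even degrees, with all degrees divided by two. Thus an object of $\U$ is nonnegatively graded and has operations $P^i$ of degree $i(p-1)$, with $P^0 = \id$ and $P^ix = 0$ for $i > |x|$. In an object of $\K$ we also have the Cartan formula and $P^{|x|}x = x^p$.

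The polynomial ring $CH^*_V$ is an object of $\K$; let $\epsilon$ be its augmentation. Lannes's functor $T_V \colon \U \to \U$ is the left adjoint of $CH^*_V \otimes -$. We write
$$\eta \colon M \to CH^*_V \otimes T_VM, \qquad \sigma = (\epsilon \otimes 1)\eta \colon M \to T_VM$$
for the unit of the adjunction and its constant term.

\begin{thm}[Lannes; {\cite[Section 2]{Lannes92}, \cite[Chapter 3]{Schwartz94}}]\label{thm:lannes}
\leavevmode
\begin{enumerate}[a)]
\item $T_V$ is an exact functor.
\item The map $T_V(M \otimes N) \to T_VM \otimes T_VN$ adjoint to the product of the two units is an isomorphism.
\item $T_V$ preserves $\K$, and is left adjoint there to $CH^*_V \otimes -$ with the same unit.
\item If $M$ vanishes in large degrees, then $\sigma \colon M \to T_VM$ is an isomorphism.
\end{enumerate}
\end{thm}

The references treat all unstable modules. For $p = 2$, halving degrees identifies our setting with theirs; for odd $p$, our $T_V$ is the restriction of theirs by \cite[Section 2.2.6]{Lannes92}.

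For $K \in \K$, an \emph{unstable $K$-module} is an $M \in \U$ with a $K$-module structure such that $K \otimes M \to M$ is a map in $\U$. By (b), $T_VM$ is then an unstable $T_VK$-module, and $\eta(ax) = \eta(a)\eta(x)$. A relative tensor product is a cokernel of absolute ones, so for any map $K \to K'$ in $\K$ we have
\begin{equation}\label{eq:tensor}
T_V(K' \otimes_K M) \cong T_VK' \otimes_{T_VK} T_VM.
\end{equation}

\section{Chow rings of quotient stacks}\label{sec:chow}

The ring $CH^*_GX$ depends only on the stack $\X = [X/G]$, and we also denote it by $CH^*\X$. It is contravariant for arbitrary morphisms of such stacks, and isomorphic morphisms induce the same map \cite[Section 5.3]{EG98a}. The Steenrod operations (\cite{Brosnan03}, \cite{Voevodsky03}) make this a functor to $\K$.

If $\N \to Z$ is an equivariant vector bundle over a smooth $G$-scheme, then the localization sequence, homotopy invariance, and the self-intersection formula give
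\begin{equation}\label{eq:gysin}
CH^*_G(\N - Z) \cong CH^*_G(Z)/(\ctop \N),
\end{equation}
where the top Chern class is taken on each component. The following calculations are standard (\cite{EG98a}, \cite{Totaro14}).

\begin{lem}\label{lem:standard}
Let $D$ be a split torus.
\begin{enumerate}[a)]
\item If $G$ is a split torus or is elementary abelian, then $CH^*_G$ is the symmetric algebra on $\Hom(G,\mathbb{G}_m)/p$, placed in degree one by $c_1$, and $CH^*(BG \times \X) \cong CH^*_G \otimes CH^*\X$.
\item If $W \subseteq D$ and $D$ acts on $X$, then $CH^*_WX \cong CH^*_W \otimes_{CH^*_D} CH^*_DX$.
\item Let $L$ be a product of general linear groups with diagonal torus $D$. Then $CH^*_L$ is the ring of Weyl group invariants in $CH^*_D$, and $CH^*_D$ is free over it. If $L$ acts on $X$, then $CH^*_DX \cong CH^*_D \otimes_{CH^*_L} CH^*_LX$.
\end{enumerate}
\end{lem}

\begin{proof}
For a torus, (a) follows from the projective bundle theorem. The map $[X/W] \to [X/D]$ is a torsor under the split torus $D/W$. By \eqref{eq:gysin}, $CH^*_WX$ is therefore the quotient of $CH^*_DX$ by the first Chern classes of a basis of characters of $D/W$. This gives (b), and the same argument for $BW \times \X \to BD \times \X$ gives the rest of (a).

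In (c), $CH^*_L$ is the polynomial ring on the Chern classes of the factors of $L$, which restrict to elementary symmetric functions. The map $[X/D] \to [X/L]$ is an affine bundle followed by a tower of projective bundles. Hence $CH^*_DX$ is free over $CH^*_LX$ on a set of monomials in $CH^*_D$ that does not depend on $X$.
\end{proof}

An object of $I_V\X$ is a pair $(\xi,\tau)$, where $\xi$ is an object of $\X$ and $\tau \colon V \to \Aut(\xi)$ is a homomorphism. Morphisms are the isomorphisms $f$ of $\X$ that intertwine the actions of $V$. As $V$ is abelian, the rule $(v,f) \mapsto f \circ \tau(v)$ defines an action $BV \times I_V\X \to I_V\X$. Composing with the map that forgets $\tau$ gives
$$\ev \colon BV \times I_V\X \to \X,$$
naturally in $\X$. The next lemma translates this into centralizers.

\begin{lem}\label{lem:inertia}
The stack $I_V[X/G]$ is the quotient of a smooth $G$-scheme. The set $\Rep(V,G)$ is finite, and
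$$\coprod_{[\rho] \in \Rep(V,G)} [X^\rho/C_G(\rho)]$$
is an open and closed substack of $I_V[X/G]$, on which $\ev$ is induced by $X^\rho \subseteq X$ and $(v,h) \mapsto \rho(v)h$. It is the whole stack for every $V$ if and only if \textup{(R)} holds.
\end{lem}

\begin{proof}
Let $Q$ be the affine scheme of homomorphisms $V \to G$. By definition $I_V[X/G] = [I/G]$, where $I \subseteq Q \times X$ is the closed subscheme of pairs $(\rho,x)$ with $x$ fixed by $\rho$. The tangent space of $Q$ at $\rho \in Q(\bar k)$ is the space of $1$-cocycles of $V$ in the Lie algebra of $G$, and the differential of the orbit map has the coboundaries as its image. These spaces coincide because $p$ is invertible. So every orbit in $Q_{\bar k}$ is an open subscheme, and there are finitely many. The part of $I$ over the orbit of $\rho$ is the smooth scheme $G \times_{C_G(\rho)} X^\rho$, and this description holds over $k$ if $\rho$ is defined over $k$. All the assertions follow.
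\end{proof}

\section{Calculation of \texorpdfstring{$T_VCH^*_GX$}{TVCH*GX}}\label{sec:computation}

In this section $V$ is fixed, and we abbreviate $T = T_V$ and $H = CH^*_V$. By Lemma \ref{lem:standard}(a), pullback along $\ev$ is a map $CH^*\X \to H \otimes CH^*(I_V\X)$ in $\K$. Its adjoint
$$\ell_{G,X} \colon T(CH^*_GX) \to CH^*(I_V[X/G])$$
is a ring homomorphism that depends only on the stack $[X/G]$, and is natural in it. Under (R), Lemma \ref{lem:inertia} identifies the target with $\prod_{[\rho]} CH^*_{C_G(\rho)}X^\rho$ and the map with the one considered in \cite{Hemminger21}.

\begin{thm}\label{thm:main}
For every $G$ and $X$, the homomorphism $\ell_{G,X}$ is bijective.
\end{thm}

Call a group \emph{basic} if it is a split torus, an elementary abelian $p$-group, or $GL(m)$. Such groups satisfy (R), since representations of $V$ are sums of characters defined over $k$. We treat in turn a basic group acting on a point, a torus acting on any $X$, and the general case.

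\begin{lem}\label{lem:point}
If $G$ is basic, then $\ell_{G,\pt} \colon T(CH^*_G) \to \prod_{[\rho]} CH^*_{C_G(\rho)}$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose first that $G$ is abelian, and write $CH^*_G = \F_p[t_1,\ldots,t_m]$ and $H = \F_p[y_1,\ldots,y_r]$. The axioms of $\K$ determine all operations on classes of degree at most one. So the free object of $\K$ on a class $t$ of degree one is $\F_p[t]$, and the free object on a class $a$ of degree zero is $\F_p[a]/(a^p - a)$. A map $CH^*_G \to H \otimes A$ in $\K$ is thus given by
$$t_i \mapsto 1 \otimes b_i + \sum_j y_j \otimes a_{ij}$$
with arbitrary $b_i \in A^1$ and $a_{ij} \in A^0$. By Theorem \ref{thm:lannes}(c),
$$T(CH^*_G) = \F_p[b_i,a_{ij}]/(a_{ij}^p - a_{ij}).$$
This is a product of copies of $\F_p[b_1,\ldots,b_m]$, one for each matrix $(a_{ij})$ over $\F_p$, that is, for each $\rho \colon V \to G$. The $\rho$-component of $\ell_{G,\pt}$ is adjoint to $t_i \mapsto 1 \otimes t_i + \rho^*t_i \otimes 1$, so it is the projection to the corresponding factor.

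Now let $G = GL(m)$, with diagonal torus $D$ and Weyl group $\fS$. An exact functor commutes with invariants of a finite group, so $\ell_{D,\pt}$ induces
$$T(CH^*_G) = (T(CH^*_D))^{\fS} \cong \Bigl(\prod_{\rho \colon V \to D} CH^*_D\Bigr)^{\fS} = \prod_{[\rho] \in \Rep(V,G)} CH^*_{C_G(\rho)}.$$
For the last equality, note that the $\fS$-orbits on $\Hom(V,D)$ are the elements of $\Rep(V,G)$, and that $C_G(\rho)$ is a product of general linear groups whose Weyl group is the stabilizer of $\rho$. By naturality the displayed isomorphism is $\ell_{G,\pt}$.
\end{proof}

Let $G$ be basic and let $M$ be an unstable $CH^*_G$-module. The idempotents supplied by Lemma \ref{lem:point} have degree zero, so they split $TM$ into unstable modules
$$TM = \prod_{[\rho]} T^G_\rho M, \qquad T^G_\rho M = CH^*_{C_G(\rho)} \otimes_{T(CH^*_G)} TM.$$
Each $T^G_\rho$ is exact, being a summand of $T$. By naturality for $[X/G] \to BG$, the map $\ell_{G,X}$ is the product of $CH^*_{C_G(\rho)}$-linear maps
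$$\ell^G_\rho \colon T^G_\rho(CH^*_GX) \to CH^*_{C_G(\rho)}X^\rho.$$
Let $S_\rho \subseteq CH^*_G$ be the set of homogeneous elements $s$ with $\rho^*s \neq 0$. It is closed under products, since $H$ is a domain.

\begin{lem}\label{lem:summands}
Let $G$ be basic, $\rho \colon V \to G$ a homomorphism, and $M$ an unstable $CH^*_G$-module.
\begin{enumerate}[a)]
\item If $A \subseteq G$ is an abelian basic subgroup containing $\rho(V)$, then
$$T^A_\rho(CH^*_A \otimes_{CH^*_G} M) \cong CH^*_A \otimes_{CH^*_{C_G(\rho)}} T^G_\rho M.$$
\item If $sM = 0$ for some $s \in S_\rho$, then $T^G_\rho M = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:tensor}, both sides of (a) equal $CH^*_A \otimes_{T(CH^*_G)} TM$.

For (b), let $\eta_\rho \colon M \to H \otimes T^G_\rho M$ be adjoint to the projection $TM \to T^G_\rho M$. For $x \in M$ we have $\eta_\rho(s)\eta_\rho(x) = 0$, where $\eta_\rho(s) \in H \otimes CH^*_{C_G(\rho)}$ is $\rho^*s \otimes 1$ plus terms whose second factor has positive degree. If $\eta_\rho(x)$ were nonzero, its nonzero component in $H \otimes (T^G_\rho M)^j$ with the least $j$ would be killed by $\rho^*s \otimes 1$. That is impossible because $H$ is a domain. Hence $\eta_\rho = 0$, and so the projection onto $T^G_\rho M$ is zero.
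\end{proof}

\begin{lem}\label{lem:concentration}
Let a split torus $D$ act on $X$, and let $\rho \colon V \to D$. The kernel and the cokernel of the restriction $CH^*_DX \to CH^*_DX^\rho$ are each killed by an element of $S_\rho$.
\end{lem}

\begin{proof}
We first show that if $Y$ is a smooth $D$-scheme with $Y^\rho = \emptyset$, then some element of $S_\rho$ vanishes in $CH^*_DY$. Embed $Y$ equivariantly in a projective space whose coordinates $x_i$ are eigenvectors, with characters $\chi_i$. If the nonzero coordinates of a point all have the same character on $V$, the point is fixed. So $Y$ is covered by the open sets $Y_{ij} = \{x_ix_j \neq 0\}$ with $\chi_i\rho \neq \chi_j\rho$. On $Y_{ij}$, the unit $x_i/x_j$ trivializes the equivariant line bundle of $\chi_i/\chi_j$. By the localization sequence, multiplication by $c_1(\chi_i/\chi_j)$ therefore takes a class supported on an invariant closed set $F$ to a class supported on $F - Y_{ij}$. The product of these Chern classes lies in $S_\rho$ and is supported on the empty set, so it is zero.

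Now let $i \colon Z = X^\rho \to X$ be the inclusion, with normal bundle $\N$. The fibers of $\N$ have no nonzero $V$-invariants, so the first paragraph applies to both $X - Z$ and $\N - Z$. By the localization sequence and \eqref{eq:gysin}, there are $s, s' \in S_\rho$ and $w, w' \in CH^*_DZ$ with
$$s = i_*w \ \text{ in } CH^*_DX, \qquad s' = \ctop(\N)\,w' \ \text{ in } CH^*_DZ.$$
If $i^*x = 0$, then $sx = i_*(w \cdot i^*x) = 0$. For any $z \in CH^*_DZ$, we have $s'z = i^*i_*(w'z)$.
\end{proof}

\begin{lem}\label{lem:torus}
If $D$ is a split torus, then $\ell_{D,X}$ is an isomorphism.
\end{lem}

\begin{proof}
Fix $\rho \colon V \to D$, and put $Z = X^\rho$ and $M = CH^*_DZ$. By Lemmas \ref{lem:concentration} and \ref{lem:summands}(b), the exact functor $T^D_\rho$ turns the restriction $CH^*_DX \to M$ into an isomorphism. So it is enough to show that $\ell^D_\rho \colon T^D_\rho M \to M$ is bijective.

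Let $\sigma_\rho \colon M \to T^D_\rho M$ be the $\rho$-component of $\sigma$. The composite $\ell^D_\rho\sigma_\rho$ is pullback along $D \to V \times D \to D$, which is the identity. The same holds with a point in place of $Z$, so the ring homomorphism $\sigma_\rho$ is $CH^*_D$-linear. It remains to show that its cokernel $C$ is zero.

Let $W = \rho(V)$. By Lemmas \ref{lem:standard}(b) and \ref{lem:summands}(a), applying $CH^*_W \otimes_{CH^*_D} -$ to $\sigma_\rho$ gives the corresponding map
$$CH^*_WZ \to T^W_\rho(CH^*_WZ).$$
Since $W$ acts trivially on $Z$, we have $CH^*_WZ = CH^*_W \otimes CH^*Z$. By Theorem \ref{thm:lannes}(b), the map is
$$1 \otimes \sigma \colon CH^*_W \otimes CH^*Z \to CH^*_W \otimes T(CH^*Z).$$
This is bijective by Theorem \ref{thm:lannes}(d), as $CH^*Z$ vanishes above degree $\dim Z$. Thus $C = JC$, where $J$ is the kernel of the surjection $CH^*_D \to CH^*_W$. The ideal $J$ lies in positive degrees and $C$ is nonnegatively graded, so $C = 0$.
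\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an embedding $G \subseteq GL(m)$. Since $[X/G] = [(GL(m) \times_G X)/GL(m)]$, we may assume that $G = GL(m)$. Let $D$ be the diagonal torus. Represent a given element of $\Rep(V,G)$ by $\rho \colon V \to D$, and put $L = C_G(\rho)$. Naturality for $[X/D] \to [X/G]$ gives a commutative square
$$\begin{tikzcd}[column sep=large]
CH^*_D \otimes_{CH^*_L} T^G_\rho(CH^*_GX) \arrow[r,"1 \otimes \ell^G_\rho"] \arrow[d] & CH^*_D \otimes_{CH^*_L} CH^*_LX^\rho \arrow[d]\\
T^D_\rho(CH^*_DX) \arrow[r,"\ell^D_\rho"] & CH^*_DX^\rho.
\end{tikzcd}$$
The left arrow is an isomorphism by Lemma \ref{lem:summands}(a) and Lemma \ref{lem:standard}(c) for $G$. The right arrow is one by Lemma \ref{lem:standard}(c) for $L$, and the bottom arrow by Lemma \ref{lem:torus}. Hence the top arrow is an isomorphism. Since $CH^*_D$ is a nonzero free $CH^*_L$-module, $\ell^G_\rho$ is an isomorphism as well.
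\end{proof}

\begin{rem}\label{rem:rationality}
If (R) fails, then for some $V$ the product over $\Rep(V,G)$ omits a nonzero factor of $T_V(CH^*_GX)$, by Theorem \ref{thm:main} and Lemma \ref{lem:inertia}. For example, take $p = 2$, $k = \mathbb{R}$, and $V = \Z/2$, and let $G$ be the Weil restriction of $\Z/2$ from $\mathbb{C}$. As a scheme, $G$ consists of two real points and one complex point. Then $I_VBG = G \times BG$ has three components, so $T_V(CH^*_G)$ has dimension three in degree zero, while there are only two homomorphisms $V \to G(\mathbb{R})$. Taking conjugacy under $G(k)$ instead of $G(\bar k)$ can only repeat factors. So Theorem \ref{thm:main} contains the product formula in every case where the natural map to the product is an isomorphism.
\end{rem}

\section{Localization away from \texorpdfstring{$\Nil_n$}{Nil n}}\label{sec:localization}

The equalizer below is due to Henn, Lannes, and Schwartz \cite{HLS95}. As in \cite{Hemminger21}, we identify it by applying $T_V$; only the verification has been shortened.

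Write $M^{<n}$ for the quotient of $M \in \U$ by its elements of degree at least $n$. The category $\Nil_n$ consists of the $M$ with $(T_VM)^{<n} = 0$ for all $V$; see \cite[Proposition 6.1.1]{Schwartz94} for equivalent descriptions. By exactness, a map $f$ has kernel and cokernel in $\Nil_n$ if and only if every $T_Vf$ is bijective in degrees less than $n$. A module $N$ is \emph{$\Nil_n$-closed} if $\Hom_\U(-,N)$ takes all such maps to bijections. A map is \emph{localization away from $\Nil_n$} if its kernel and cokernel lie in $\Nil_n$ and its target is $\Nil_n$-closed.

Let $\X = [X/G]$. We use a category $\cC$ of elementary abelian groups, together with open and closed substacks $\X_E \subseteq I_E\X$ for $E \in \cC$, chosen in either of two ways.
\begin{enumerate}[(i)]
\item Assuming (R), the objects are the elementary abelian subgroups of $G(k)$, the morphisms are the homomorphisms induced by conjugation, and $\X_E = [X^E/C_G(E)]$.
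\item In general, choose $G \subseteq GL(m)$. The objects are the groups $(\Z/p)^r$ with $0 \le r \le m$, the morphisms are the injections, and $\X_E$ is the locus where $\tau$ is injective.
\end{enumerate}
In (ii) we use that $\ker\tau$ is locally constant, by the proof of Lemma \ref{lem:inertia}.

Put $H_E = CH^*_E$ and $A_E = CH^*\X_E$. Precomposing $\tau$ with a morphism $\alpha \colon E_1 \to E_2$ of $\cC$ gives a map $\X_{E_2} \to \X_{E_1}$, and hence a map $\alpha_* \colon A_{E_1} \to A_{E_2}$. In the same way, any homomorphism $\rho \colon V \to E$ gives $\rho_* \colon CH^*(I_V\X) \to A_E$.

\begin{lem}\label{lem:limit}
The maps $\rho_*$ identify $CH^*(I_V\X)$ with the limit of the $A_E$ over the category of pairs $(E \in \cC,\ \rho \colon V \to E)$.
\end{lem}

\begin{proof}
Two pairs lie in the same component of this category exactly when their homomorphisms are conjugate, in case (i), or have the same kernel, in case (ii). Each component has an initial object, namely a pair with $\rho$ surjective. So the limit is the product of the $A_E$ over one such pair from each component. The stack $I_V\X$ is the disjoint union of the corresponding $\X_E$. In case (i) this is Lemma \ref{lem:inertia}. In case (ii) it is the decomposition according to $\ker\tau$, since $V/\ker\tau$ embeds in $GL(m)$ and so has rank at most $m$.
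\end{proof}

The action of $BE$ on $\X_E$ gives a map $\delta \colon A_E \to H_E \otimes A_E$ with $(\epsilon \otimes 1)\delta = \id$. Let $\Delta$ be the coproduct of $H_E$. For $\alpha \colon E_1 \to E_2$ in $\cC$, define
\begin{align*}
\phi_1 = \Delta \otimes \alpha_* &\colon H_{E_1} \otimes A_{E_1} \to H_{E_1} \otimes H_{E_1} \otimes A_{E_2},\\
\phi_2 = (\alpha^* \otimes \alpha^* \otimes 1)(1 \otimes \delta) &\colon H_{E_2} \otimes A_{E_2} \to H_{E_1} \otimes H_{E_1} \otimes A_{E_2}.
\end{align*}
When $\alpha$ is conjugation by $h \in G(k)$ in case (i), the map $\X_{E_2} \to \X_{E_1}$ is induced by $x \mapsto h^{-1}x$ and $g \mapsto h^{-1}gh$, so these are the maps of \cite[Section 5]{Hemminger21}. They satisfy
\begin{equation}\label{eq:compatible}
\phi_1\delta = \phi_2\delta\alpha_*,
\end{equation}
because both sides are pullback along the map $BE_1 \times BE_1 \times \X_{E_2} \to \X_{E_1}$ given on morphisms by $(e,e',f) \mapsto f \circ \tau\alpha(ee')$. Passing to quotients, we obtain two maps
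\begin{equation}\label{eq:equalizer}
\prod_{E \in \cC} H_E \otimes A_E^{<n} \rightrightarrows \prod_{\alpha \colon E_1 \to E_2} H_{E_1} \otimes (H_{E_1} \otimes A_{E_2})^{<n}.
\end{equation}
Let $L_n$ be their equalizer. By \eqref{eq:compatible}, pullback to $\X_E$ followed by $\delta$ defines a map $\lambda_n \colon CH^*_GX \to L_n$.

\begin{thm}\label{thm:localization}
For either choice of $\cC$, the map $\lambda_n \colon CH^*_GX \to L_n$ is localization away from $\Nil_n$.
\end{thm}

\begin{proof}
If $N = N^{<n}$, then $\Hom_\U(M,H_E \otimes N) = \Hom_\U((T_EM)^{<n},N)$, so $H_E \otimes N$ is $\Nil_n$-closed. Hence so is $L_n$, which is a limit of such modules. It remains to show that $T_V\lambda_n$ is bijective in degrees less than $n$.

For $N = N^{<n}$, Theorem \ref{thm:lannes} and Lemma \ref{lem:point} give
$$T_V(H_E \otimes N) = \prod_{\rho \colon V \to E} H_E \otimes N.$$
The $\rho$-component of the unit is $\Delta_\rho \otimes 1$, where $\Delta_\rho \colon H_E \to H_V \otimes H_E$ is pullback along $(v,e) \mapsto \rho(v)e$. This formula shows that $T_V$ commutes with the possibly infinite products in \eqref{eq:equalizer}. Indeed, only finitely many ranks occur, and as $H_E$ is finite-dimensional in each degree, the factors of a given rank combine into a single module $H_E \otimes N$.

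Comparing the underlying maps of stacks gives the identities
\begin{align*}
(\Delta_\rho \otimes 1)\phi_1 &= (1 \otimes \phi_1)(\Delta_\rho \otimes 1),\\
(\Delta_\rho \otimes 1)\phi_2 &= (1 \otimes \phi_2)(\Delta_{\alpha\rho} \otimes 1),\\
(\Delta_\rho \otimes 1)\delta(x|_{\X_E}) &= (1 \otimes \delta\rho_*)\ev^*x \qquad (x \in CH^*\X).
\end{align*}
By adjunction they determine the effect of $T_V$ on the two maps in \eqref{eq:equalizer} and on $\lambda_n$. In degrees less than $n$, where the truncations have no effect, the result is as follows. The module $T_VL_n$ consists of the families $x_{E,\rho} \in H_E \otimes A_E$ such that
\begin{equation}\label{eq:condition}
\phi_1(x_{E_1,\rho}) = \phi_2(x_{E_2,\alpha\rho}) \quad \text{for all } V \xrightarrow{\rho} E_1 \xrightarrow{\alpha} E_2,
\end{equation}
and $T_V\lambda_n$ has components $\delta\rho_*\ell_{G,X}$.

Given such a family, put $u_{E,\rho} = (\epsilon \otimes 1)x_{E,\rho}$. Applying $\epsilon \otimes 1 \otimes 1$ to \eqref{eq:condition} with $\alpha = \id$ gives $x_{E,\rho} = \delta u_{E,\rho}$. Applying $\epsilon \otimes \epsilon \otimes 1$ with arbitrary $\alpha$ gives $\alpha_*u_{E_1,\rho} = u_{E_2,\alpha\rho}$. Conversely, these two equations imply \eqref{eq:condition}, by \eqref{eq:compatible}. So in degrees less than $n$, $\delta$ identifies $\lim_{(E,\rho)} A_E$ with $T_VL_n$, and $T_V\lambda_n$ becomes the composite
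$$T_V(CH^*_GX) \xrightarrow{\ell_{G,X}} CH^*(I_V\X) \xrightarrow{(\rho_*)} \lim_{(E,\rho)} A_E.$$
This is an isomorphism by Theorem \ref{thm:main} and Lemma \ref{lem:limit}.
\end{proof}

\end{document}
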